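\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,palatino,sectsty}
\usepackage[semicolon,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\sectionfont{\centering\scshape}
\subsectionfont{\centering}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textsc{\textbf{Whatever Remains:\\ Sequential Choice with a Given Number of Stages}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Removing an option that would not have been chosen can change a decision. A leading explanation is that the agent eliminates options in stages. This model has been characterized for two stages, for three, and for an unrestricted number, and its identification is understood for two. We characterize and identify it for every number $K$ of stages. The reversals caused by removals define a canonical procedure, which represents the agent whenever any procedure does and makes every comparison at the earliest possible stage. It yields the minimal number of stages and the exact revealed preference of the final stage. From three stages on, no axioms involving a bounded number of menus can characterize the model. With $n$ options, the number of stages needed in the worst case is $n^2/2-O(n)$. Finally, although testing the model on arbitrary data is NP-complete, $O(Kn^3)$ adaptively chosen additional menus suffice either to fit any data set or to refute the model.
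\end{abstract}

\newpage

``When you have eliminated the impossible, whatever remains, however improbable, must be the truth.''

\hspace*{\fill} Arthur Conan Doyle \\

\noindent After Miami banned phosphate detergents, some residents went to other counties to buy them \citep{mazis}. \citet{BG} describe this \emph{forbidden fruit effect} as a choice reversal. Let $x$ be the phosphate detergent sold far away, $y$ the same product sold nearby, and $z$ a phosphate-free one. The consumer picks $z$ when all three are available, and $x$ once $y$ is withdrawn. Their model, \emph{restriction-sensitive choice} (RSC), explains this in two stages. First $y$ eliminates $x$, and then $z$ beats $y$. Without $y$, the option $x$ reaches the second stage and wins. They show that such reactions to removals reveal the ingredients of the procedure.

RSC is a special case of the \emph{sequentially rationalizable choice} of \citet{MM07}, in which a decision-maker (DM) applies $K$ criteria in a fixed order and each criterion discards some of the remaining options. Nothing in this idea singles out $K=2$. A shopper may screen on many attributes, and a hiring committee may hold many rounds. Yet the theory thins out quickly as $K$ grows. \citet{MM07} characterize two and three stages. \citet{AB08} and \citet{MM12} give conditions for the existence of a procedure of unrestricted length. The identification results of \citet{DH} and \citet{horan} concern two stages. To our knowledge, two basic questions have had no answer for general $K$. Which choices can be made in $K$ stages? What do they reveal about those stages?

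This paper answers both, and shows that reactions to removals are the key for every $K$. We use them to define a revealed relation, \emph{resistance}, which records that one option cannot yet eliminate another. Letting each option eliminate everything that does not resist it gives a first rationale. Repeating the construction on the menus that this rationale leaves intact gives a second one, and so on. Our main result is that the DM has a $K$-stage representation if and only if this construction finishes in $K$ steps (Theorem~\ref{thm:main}). No search over unobserved criteria is involved. The construction makes every comparison at least as early as any other representation does, and we describe all the other representations as well (Theorem~\ref{thm:id}).

Section~\ref{sec:discussion} explains why the familiar style of axioms stops at two stages. Any failure of the two-stage model can be seen on three menus. For each $K\geq3$, the number of menus needed is unbounded (Theorem~\ref{thm:refute}). That section also compares our results with earlier work.

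Section~\ref{sec:normative} draws two consequences. If the last stage is a preference, we find exactly which preferences are compatible with the data (Proposition~\ref{prop:welfare}). We also determine, up to a lower-order term, how many stages a DM can be revealed to use (Theorem~\ref{thm:depth}).

Finally, Section~\ref{sec:application} applies the theory to experimental design. For $K\geq3$, testing the model on an arbitrary data set is NP-complete \citep{demuynck}. We show that the difficulty disappears if the analyst may ask polynomially many follow-up questions (Theorem~\ref{thm:experiment}). All proofs are in the appendices.

\section{Sequential Choice in $K$ Stages}\label{sec:model}

\subsection{Framework}

Let $X$ be a set of $n\geq2$ options and $\mathcal X$ the collection of its non-empty subsets, called menus. A \textbf{choice function} $c$ selects an option $c(A)\in A$ from every menu $A$. We abbreviate $A\setminus\{y\}$ to $A-y$ and $c(\{x,y\})$ to $c\{x,y\}$.

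A \textbf{rationale} is an asymmetric binary relation $P$ on $X$. It may be empty or cyclic. We read $xPy$ as ``$x$ eliminates $y$'' and put
\[
\max(A,P)=\{y\in A: \text{there is no } x\in A \text{ with } xPy\}.
\]
A list of rationales $(P_1,\dots,P_K)$ produces the sets of survivors $M_0(A)=A$ and $M_k(A)=\max(M_{k-1}(A),P_k)$.

\begin{definition}
The list $(P_1,\dots,P_K)$ \textbf{represents} $c$ if $M_K(A)=\{c(A)\}$ for every menu $A$. In this case $c$ is a \textbf{$K$-stage choice}. A choice function is \textbf{sequentially rationalizable} if it is a $K$-stage choice for some $K$, and its \textbf{depth} is the least such $K$.
\end{definition}

Depth one is preference maximization. An RSC has depth at most two: its first rationale ranks options within each cell of a partition, and its second is a linear order.

\subsection{Reaction to Restrictions and Resistance}

\citet{BG} say that $x$ \emph{reacts to the absence of} $y$ if $c\{x,y,z\}=z$ and $c\{x,z\}=x$ for some third option $z$. We consider removals from menus of any size.

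\begin{definition}
An option $y$ of a menu $A$ with $|A|\geq2$ is \textbf{pivotal} in $A$ if $c(A-y)\neq c(A)$.
\end{definition}

Take a collection of menus and consider the first stage at which anything is eliminated from one of them. A chosen option clearly survives that stage. A pivotal option need not survive it, because it may matter only by eliminating a rival during that same stage. But if we already know that it eliminates no rival then, it must survive, since otherwise its presence would leave no trace. Each such inference may enable further ones.

\begin{definition}\label{def:resist}
Let $\mathcal A\subseteq\mathcal X$. The relation \textbf{$y$ resists $x$ within $\mathcal A$} is the smallest relation on distinct options such that, for all $A\in\mathcal A$ and $y\in A$:
\begin{enumerate}
\item[\emph{(R1)}] if $y=c(A)$, then $y$ resists every other option of $A$;
\item[\emph{(R2)}] if $y$ is pivotal in $A$ and every other option of $A$ resists $y$, then $y$ resists every other option of $A$.
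\end{enumerate}
\end{definition}

The relation is obtained by applying the two rules until they add nothing. Pivotality is evaluated with $c$, whether or not $A-y$ belongs to $\mathcal A$. Enlarging $\mathcal A$ can only enlarge the relation.

Our first result says that the two rules miss nothing. Call $\mathcal A$ \textbf{hereditary} if it contains all non-empty subsets of its members. Call a rationale $P$ \textbf{harmless} on $\mathcal A$ if, for all $A\in\mathcal A$, the set $\max(A,P)$ is non-empty and $c(\max(A,P))=c(A)$. Define
\[
P_{\mathcal A}=\big\{(x,y): x\neq y,\ \{x,y\}\in\mathcal A,\ y\text{ does not resist }x\text{ within }\mathcal A\big\}.
\]

\begin{proposition}\label{prop:harmless}
Let $c$ be any choice function and let $\mathcal A$ be hereditary. Then $P_{\mathcal A}$ is a rationale and is harmless on $\mathcal A$. If $P$ is harmless on $\mathcal A$, $xPy$ and $\{x,y\}\in\mathcal A$, then $xP_{\mathcal A}y$.
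\end{proposition}

A rationale can also be read as a regulation: withdraw $y$ from every menu that initially offers $x$. The proposition then says that every DM, however she chooses, has a largest regulation of this kind to which she never reacts.

A smaller regulation need not be harmless. Complete the detergent example with $c\{x,y\}=y$ and $c\{y,z\}=z$. Then $P_{\mathcal X}=\{(z,y),(y,x)\}$, whereas the pair $(z,y)$ alone triggers the forbidden fruit effect. This is why pairs cannot be examined one at a time.

\subsection{Representations}

Start from $\mathcal A_0=\mathcal X$ and define, for $k\geq1$,
\begin{equation}\label{eq:recursion}
\mathcal A_k=\{A\in\mathcal A_{k-1}: \text{any two options of $A$ resist each other within }\mathcal A_{k-1}\}.
\end{equation}
Each $\mathcal A_k$ is hereditary. We call $P^c_k=P_{\mathcal A_{k-1}}$ the $k$th \textbf{canonical rationale}.

For a preference maximizer, no two options resist each other. Our axiom tolerates mutual resistance, provided that it dissolves as the menus supporting it are set aside.

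\paragraph{\textsc{$K$-Step Resolution} ($K$-SR).} \emph{The collection $\mathcal A_K$ contains only singletons.}

\medskip
When $K$ is left free, the recursion can be dropped.

\paragraph{\textsc{No Deadlock} (ND).} \emph{In every non-empty collection $\mathcal A$ of non-singleton menus, some menu contains distinct options $x,y$ such that $y$ does not resist $x$ within $\mathcal A$.}

\begin{theorem}\label{thm:main}
Let $c$ be a choice function.
\begin{enumerate}[(i)]
\item For every $K\geq1$, $c$ satisfies \textbf{$K$-SR} if and only if it is a $K$-stage choice. In this case $(P^c_1,\dots,P^c_K)$ represents $c$.
\item $c$ satisfies \textbf{ND} if and only if it is sequentially rationalizable.
\end{enumerate}
\end{theorem}

One might expect a trade-off between stages, since discarding an option early also discards its power to eliminate others later. The theorem shows that it is always optimal to eliminate as much as is harmless.

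The test is fast. One pass of (R1) and (R2) over all menus takes $O(n^22^n)$ operations, and each step of \eqref{eq:recursion} needs at most $n^2$ passes. Every step that changes the collection removes a two-option menu. Hence $O(n^62^n)$ operations decide whether $c$ is sequentially rationalizable and, if it is, produce a shortest representation. This is linear in the number of menus, up to logarithmic factors.

\paragraph{Example 1.} Add an option $w$ to the detergent example, with
\begin{gather*}
c\{x,w\}=c\{x,y,w\}=c\{x,z,w\}=x,\qquad c\{y,w\}=w,\\
c\{z,w\}=c\{y,z,w\}=c\{x,y,z,w\}=z.
\end{gather*}
Within $\mathcal X$, rule (R1) shows that $x$ and $z$ resist everything, that $y$ resists $x$, and that $w$ resists $y$. As $y$ is pivotal in $X$, rule (R2) makes $y$ resist everything. Only then does (R2) apply to $w$ in $\{x,y,w\}$, so that $w$ resists $x$. Nothing makes $w$ resist $z$. Setting aside the menus that contain both $z$ and $w$, and continuing, we obtain
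\[
P^c_1=\{(z,w)\},\quad P^c_2=\{(x,w),(w,y)\},\quad P^c_3=\{(z,y),(y,x)\},\quad P^c_4=\{(x,z)\}.
\]
This DM has depth four.

\subsection{Identification}

A \textbf{comparison} is an ordered pair $(x,y)$ of distinct options with $c\{x,y\}=x$. A \textbf{schedule} $t$ assigns a positive integer to each comparison, and is a $K$-stage schedule if its values are at most $K$. We identify $t$ with the list of rationales $P_k=t^{-1}(k)$.

Restricting attention to schedules loses nothing. Suppose that a list represents $c$ and that $(x,y)$ is a comparison. Running the list on $\{x,y\}$ shows that some rationale relates the two options, and that the first one to do so contains $(x,y)$. The two options never both survive that stage. Later occurrences of the pair are therefore idle and can be deleted. Since the comparisons are observed, what remains to be identified is their timing.

A comparison is \textbf{first in $A$} under $t$ if it minimizes $t$ among the comparisons between options of $A$.

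\begin{definition}
A menu $A$ is an \textbf{objection} to the comparison $(x,y)$ under $t$ if $(x,y)$ is first in $A$ and either
\begin{enumerate}[(a)]
\item $y=c(A)$, or
\item $y$ is pivotal in $A$ and no comparison of the form $(y,z)$ is first in $A$.
\end{enumerate}
\end{definition}

An objection indicates that a comparison is scheduled too early. The \textbf{correction process} starts from a $K$-stage schedule and repeatedly adds one to the stage of some comparison that meets an objection. It \emph{fails} as soon as a value reaches $K+1$, and otherwise stops when no objection is left.

\begin{theorem}\label{thm:id}
Let $c$ be a choice function.
\begin{enumerate}[(i)]
\item A schedule represents $c$ if and only if there is no objection under it.
\item The pointwise minimum of two representing schedules represents $c$. If $c$ is sequentially rationalizable, the least representing schedule is the schedule $t^c$ of the canonical rationales.
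\item If $c$ is a $K$-stage choice, the stages given to a comparison $e$ by the representing $K$-stage schedules form an interval of integers that starts at $t^c(e)$.
\item Started at $\ell$, the correction process stops at the least representing $K$-stage schedule $s\geq\ell$ if there is such a schedule, and fails otherwise.
\end{enumerate}
\end{theorem}

By (ii), a single representation is earliest for all comparisons at once. Part (iv) locates the other end of the interval in (iii): $e$ can be made at stage $k$ or later exactly when the process does not fail from the schedule equal to $k$ at $e$ and to $1$ elsewhere.

We can now say what the forbidden fruit effect reveals at any depth. The next result is the counterpart of Proposition~1 of \citet{BG}.

\begin{proposition}\label{prop:reaction}
Let $t$ represent $c$ and let $x,y,z$ be distinct. Then $c\{x,y,z\}=z$ and $c\{x,z\}=x$ if and only if $(y,x)$, $(x,z)$ and $(z,y)$ are comparisons with
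\[
t(y,x)<t(x,z)\qquad\text{and}\qquad t(y,x)\leq t(z,y).
\]
\end{proposition}

\section{Discussion and Related Literature}\label{sec:discussion}

\subsection{Discussion of the Model}

\paragraph{Could the axioms be shorter?} \citet{MM07} prove that $c$ is a two-stage choice if and only if it satisfies two axioms. \emph{Expansion} requires $c(A\cup B)=x$ whenever $c(A)=c(B)=x$. \emph{Weak WARP} requires $c(A)\neq y$ whenever $x\neq y$, $\{x,y\}\subseteq A\subseteq B$ and $c\{x,y\}=c(B)=x$. A violation of either involves three menus, whereas resistance may rest on a long chain of menus. This cannot be avoided.

\begin{theorem}\label{thm:refute}
\leavevmode
\begin{enumerate}[(i)]
\item For every odd $n\geq9$, there is a choice function on $n$ options that is not sequentially rationalizable but agrees, on any $n-7$ menus, with some three-stage choice whose rationales are acyclic.
\item If $c$ is not a $K$-stage choice, there is a collection of at most $3\binom n2$ menus on which $c$ agrees with no $K$-stage choice.
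\end{enumerate}
\end{theorem}

Suppose that every violation of some axioms is visible on at most $m$ menus, with $m$ independent of $X$. By (i), these axioms characterize neither the $K$-stage model for any $K\geq3$ nor the unrestricted model. The same is true if rationales are required to be acyclic. By (ii), a refutation nevertheless needs only $O(n^2)$ of the $2^n-1$ menus, whatever $K$ is.

\paragraph{Other domains and ties.} Theorem~\ref{thm:main}(i) holds on any hereditary domain of finite menus, even when $X$ is infinite, if $\mathcal A_0$ is taken to be that domain. It also holds for non-empty-valued choice correspondences, represented by $M_K(A)=c(A)$. One reads $y\in c(A)$ in (R1), and the axiom becomes: $c(A)=A$ for every $A\in\mathcal A_K$. Appendix~\ref{app:main} lists the changes to the proof. For correspondences, \citet{GA} characterize two stages under an additional consistency condition.

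\paragraph{What is not covered.} Our rationales are only asymmetric, as in the original model. Proposition~\ref{prop:welfare} below handles a transitive last stage. We do not characterize representations by a given number of rationales that are all transitive, and we do not treat noisy choices.

\subsection{Related Choice Theory Literature}

The closest papers are those on procedures with more than two stages. \citet{MM07} reach three stages by a recursive argument. \citet{AB08} study procedures of unrestricted length, and \citet{AB13} show that these include the game trees of \citet{XZ}. \citet{MM12} characterize the unrestricted model by reducibility conditions. These ask that every collection of menus admit some pair, or some set of pairs, whose eliminations leave choices unchanged. The idea of peeling off one such rationale at a time comes from this work, and Theorem~\ref{thm:main}(ii) is an explicit alternative to its characterizations. The new step is Proposition~\ref{prop:harmless}: there is a largest harmless rationale, and it can be read off the data. This is what gives control of the number of stages and of the set of representations.

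Rule (R1) alone gives the first rationale in the two-stage construction of \citet{MM07}. Example~1 shows that it is not enough in general. Rule (R2) is related to the inference of \citet{MNO} that a pivotal option must have been noticed, and to the reaction relation of \citet{BG}. \citet{tyson} uses extremal first stages to characterize a range of two-stage models. Identification for two rationales is due to \citet{AK}, \citet{DH} and \citet{horan}, and \citet{AG} enumerate two-stage representations by constraint programming.

Objections are disjunctive constraints on an ordering. In this they resemble the constraints of \citet{CR}, although ours order comparisons and theirs order options. Once such constraints are known, raising values until all of them hold is a standard method in scheduling \citep{MSS}.

\section{Normative Analysis}\label{sec:normative}

\subsection{Measure of Welfare}

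On one common reading, the early stages are screening devices and the last stage is the DM's preference. The canonical rationales show exactly what can be learned about that preference.

\begin{proposition}\label{prop:welfare}
Let $c$ be a $K$-stage choice. A strict linear order $\succ$ is the last rationale of some representation $(P_1,\dots,P_{K-1},\succ)$ of $c$ if and only if it contains $P^c_K$. Hence such a representation exists if and only if $P^c_K$ is acyclic. In that case, $x\succ y$ in all of them if and only if $(x,y)$ is in the transitive closure of $P^c_K$.
\end{proposition}

Two-stage results of this kind are in \citet{AK} and \citet{DH}. Allowing $K$ to vary shows how much they depend on knowing it. If $K$ exceeds the depth by even one, then $P^c_K$ is empty and every preference is compatible with the data.

\citet{BG} place welfare in the first stage instead. On that reading, a comparison is revealed to be a welfare judgment when its interval in Theorem~\ref{thm:id}(iii) is $\{1\}$. For $K=2$, Proposition~\ref{prop:reaction} shows that this holds for $(y,x)$ whenever $x$ reacts to the absence of $y$. Their inference that $y$ is better than $x$ thus needs no partition into types. It does need the bound on $K$. In Example~1 the same reaction occurs, and no representation compares $y$ with $x$ before the third stage.

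\subsection{Measure of Complexity}

Depth measures how far a DM is from maximizing a single preference. In the model of \citet{KRS}, where different menus may be assigned different linear orders, $n-1$ orders always suffice. Here the range is much wider. Let $D(n)$ be the largest depth of a sequentially rationalizable choice function on $n$ options.

\begin{theorem}\label{thm:depth}
For every $n\geq2$,
\[
\frac{n(n-10)}2\ \leq\ D(n)\ \leq\ \binom{n-1}2+1.
\]
\end{theorem}

Some DMs therefore need a separate stage for almost every one of the $\binom n2$ comparisons. The detergent example and Example~1 attain the upper bound for $n=3$ and $n=4$.

\section{Application: Testing with Few Menus}\label{sec:application}

An analyst rarely observes every menu. Deciding whether $K$ rationales can reproduce an arbitrary set of observed choices is NP-complete for each $K\geq3$ \citep{demuynck}. An experimenter, however, can withdraw options and ask again.

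Consider the following protocol. The analyst observes the $\binom n2$ binary choices and starts from the schedule $t\equiv1$. Menus then arrive in an arbitrary sequence. For each menu $A$, she runs $t$ on $A$ and observes $c(A)$. If the output is not $\{c(A)\}$, she records an \emph{error}. She then offers subsets of $A$ until she finds an objection, as described in Lemma~\ref{lem:find}, and adds one to the stage of the comparison concerned. She stops and \emph{rejects} the model if a stage reaches $K+1$.\footnote{Using a wrong prediction and a few further queries to locate a violated constraint is a familiar idea in learning theory; see \citet{AFP}.}

\begin{theorem}\label{thm:experiment}
For every choice function $c$ and every sequence of menus:
\begin{enumerate}[(i)]
\item there are at most $(K-1)\binom n2+1$ errors, each followed by fewer than $n$ questions, and each menu is processed in time polynomial in $n$ and $K$;
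\item if the analyst rejects, no $K$-stage choice agrees with her observations;
\item if $c$ has depth $d\leq K$, she never rejects and makes at most $(d-1)\binom n2$ errors.
\end{enumerate}
\end{theorem}

Given a data set of any size, the analyst can cycle through it until she rejects or completes a pass without error. In polynomial time, and with $O(Kn^3)$ additional observations, she either refutes the model or finds $K$ rationales that reproduce the whole data set. The second outcome does not certify the model on unobserved menus. But if the model is true, (iii) bounds the total number of errors she will ever make.

\appendix
\section*{Appendices}

\section{Proofs of Section \ref{sec:model}}

\subsection{Proofs of the Propositions and Supporting Lemmas}

Call $y\in A$ a \emph{sink} of $P$ in $A$ if $xPy$ for some $x\in A$ and $yPz$ for no $z\in A$.

\begin{lemma}\label{lem:sink}
If $y$ is a sink of $P$ in $A$, then $\max(A,P)=\max(A-y,P)$. If $P$ relates two options of $A$ and has no cycle in $A$, then it has a sink in $A$.
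\end{lemma}
\begin{proof}
A sink is not maximal, and deleting it does not affect which other options are eliminated. For the second claim, take the last option of a longest $P$-path in $A$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:harmless}}]
Rule (R1), applied to $\{x,y\}\in\mathcal A$, shows that $P_{\mathcal A}$ is asymmetric. Moreover, $P_{\mathcal A}$ has no cycle in a menu of $\mathcal A$. The options on such a cycle would form a menu $C\in\mathcal A$, and $c(C)$ would resist its predecessor on the cycle.

We prove harmlessness by induction on $|A|$, for $A\in\mathcal A$. If $P_{\mathcal A}$ relates no two options of $A$, then $\max(A,P_{\mathcal A})=A$. Otherwise let $y$ be a sink, with $x\in A$ and $xP_{\mathcal A}y$. Every $z\in A-y$ resists $y$, because $\{y,z\}\in\mathcal A$ and $(y,z)\notin P_{\mathcal A}$. Since $y$ does not resist $x$, rule (R2) implies that $y$ is not pivotal in $A$. By the induction hypothesis and Lemma~\ref{lem:sink}, $\max(A,P_{\mathcal A})$ is non-empty and
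\[
c(A)=c(A-y)=c(\max(A-y,P_{\mathcal A}))=c(\max(A,P_{\mathcal A})).
\]

Now let $P$ be harmless on $\mathcal A$. For distinct $x,y$, write $yQx$ if $(x,y)\notin P$. We show that $Q$ obeys both rules of Definition~\ref{def:resist}. It obeys (R1) because $c(A)\in\max(A,P)$ for $A\in\mathcal A$. For (R2), let $y$ be pivotal in $A\in\mathcal A$, with $zQy$ for every $z\in A-y$. If $xPy$ for some $x\in A$, then $y$ is a sink of $P$ in $A$. As $A-y\in\mathcal A$, this gives
\[
c(A-y)=c(\max(A-y,P))=c(\max(A,P))=c(A),
\]
contradicting pivotality. So $yQx$ for all $x\in A-y$. Resistance is the smallest relation obeying the rules, so it is contained in $Q$. Thus $xPy$ implies that $y$ does not resist $x$.
\end{proof}

For a list $(P_1,\dots,P_K)$, let $\mathcal B_k$ be the hereditary collection of menus in which no two options are related by any of $P_1,\dots,P_k$. In particular, $\mathcal B_0=\mathcal X$.

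\begin{lemma}\label{lem:stage}
If $(P_1,\dots,P_K)$ represents $c$, then $P_k$ is harmless on $\mathcal B_{k-1}$ for each $k$, and $\mathcal B_K$ contains only singletons.
\end{lemma}
\begin{proof}
Let $A\in\mathcal B_{k-1}$ and $A'=\max(A,P_k)$. Then $A'=M_k(A)$, so $A'$ contains $c(A)$. Also $A'\in\mathcal B_k$, so $M_k(A')=A'=M_k(A)$. The later stages therefore treat the two menus alike, and $c(A')=c(A)$. If $A\in\mathcal B_K$, then $A=M_K(A)=\{c(A)\}$.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that $s$ represents $c$, that $t\leq s$, and that $A$ is an objection to $e$ under $t$. Then $t(e)<s(e)$. In particular, there is no objection under $s$.
\end{lemma}
\begin{proof}
Write $e=(x,y)$ and suppose that $t(e)=s(e)=k$. Every comparison $f$ in $A$ satisfies $s(f)\geq t(f)\geq k$. So the stages of $s$ before $k$ leave $A$ and $A-y$ intact. Stage $k$ eliminates $y$ from $A$, hence $y\neq c(A)$ and the objection is of kind (b). Every comparison $(y,z)$ in $A$ then has $s(y,z)\geq t(y,z)>k$, so $y$ is a sink of $s^{-1}(k)$ in $A$. By Lemma~\ref{lem:sink}, $A$ and $A-y$ have the same survivors after stage $k$. Thus $c(A-y)=c(A)$, contradicting (b). The last claim is the case $t=s$.
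\end{proof}

\begin{lemma}\label{lem:find}
If the schedule $t$ does not output $\{c(A)\}$ on $A$, then some subset of $A$ is an objection under $t$. Given $c(A)$, one can be found by observing $c$ on fewer than $|A|$ further menus.
\end{lemma}
\begin{proof}
We use induction on $|A|$. The hypothesis cannot hold for a singleton. Let $k$ be the least stage of a comparison in $A$, and let $P=t^{-1}(k)$.

If $P$ has a cycle in $A$, let $C$ be its set of options and observe $c(C)$. The comparison of the cycle that ends at $c(C)$ is first in $C$, so $C$ is an objection of kind (a).

Otherwise take a sink $y$ of $P$ in $A$, with $x\in A$ and $xPy$, and observe $c(A-y)$. If $c(A-y)\neq c(A)$, then $A$ is an objection of kind (b) to $(x,y)$. If $c(A-y)=c(A)$, then $t$ errs on $A-y$ too, because it has the same output on both menus by Lemma~\ref{lem:sink}. The induction hypothesis then applies to $A-y$.
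\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:reaction}}]
Let $A=\{x,y,z\}$, and suppose that $c(A)=z$ and $c\{x,z\}=x$. The comparison $(x,z)$ is not first in $A$, since $z$ is chosen. So some first comparison involves $y$. As $y$ is pivotal and $A$ is not an objection, some first comparison starts at $y$. It cannot end at $z$, so it is $(y,x)$. If $(y,z)$ were a comparison, nothing would eliminate $y$ from $A$. Hence $(z,y)$ is a comparison, and both inequalities follow.

Conversely, under the stated conditions $c\{x,z\}=x$. In $A$, stage $t(y,x)$ is the first active stage, and it eliminates $x$ and spares $z$. Nothing can eliminate $z$ afterward, so $c(A)=z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

By \eqref{eq:recursion}, $\mathcal A_k$ consists of the menus of $\mathcal A_{k-1}$ in which $P^c_k$ relates no two options.

\begin{proof}[Necessity of $K$-SR]
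Let $(P_1,\dots,P_K)$ represent $c$. We claim that
\begin{equation}\label{eq:inclusion}
\mathcal A_k\subseteq\mathcal B_k\qquad\text{for }k=0,\dots,K.
\end{equation}
This holds for $k=0$. Suppose that it holds for $k-1$, and let $A\in\mathcal A_k$. Then $A\in\mathcal B_{k-1}$. By Lemma~\ref{lem:stage}, $P_k$ is harmless on $\mathcal B_{k-1}$, hence on $\mathcal A_{k-1}$. If $xP_ky$ for some $x,y\in A$, Proposition~\ref{prop:harmless} gives $xP^c_ky$, contradicting $A\in\mathcal A_k$. So $A\in\mathcal B_k$, which proves \eqref{eq:inclusion}. Since $\mathcal B_K$ contains only singletons, so does $\mathcal A_K$.
\end{proof}

\begin{proof}[Sufficiency of $K$-SR]
Run the canonical rationales on a menu $A$. We claim that $M_k(A)\in\mathcal A_k$ and $c(M_k(A))=c(A)$ for all $k$. This holds for $k=0$. If it holds for $k-1$, Proposition~\ref{prop:harmless} shows that $M_k(A)$ is non-empty and has the same choice as $M_{k-1}(A)$. It belongs to $\mathcal A_{k-1}$ by heredity, and $P^c_k$ relates no two of its options. So it belongs to $\mathcal A_k$. Under $K$-SR, the set $M_K(A)$ is therefore the singleton $\{c(A)\}$.
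\end{proof}

\begin{proof}[Part (ii)]
Suppose that $\mathcal A$ violates ND. If $\mathcal A\subseteq\mathcal A_{k-1}$, then any two options of a menu of $\mathcal A$ resist each other within $\mathcal A_{k-1}$, so $\mathcal A\subseteq\mathcal A_k$. By induction, $K$-SR fails for every $K$.

Conversely, suppose that $K$-SR fails for every $K$. The decreasing sequence $(\mathcal A_k)$ becomes constant at a collection that contains a non-singleton menu. Singletons contribute nothing to resistance, so the non-singleton menus of this collection violate ND. Part (i) concludes the proof.
\end{proof}

The proofs of Proposition~\ref{prop:harmless}, of Lemmas~\ref{lem:sink} and~\ref{lem:stage}, and of part (i) use only that menus are finite and that the domain is hereditary. For a correspondence, take any element of $c(C)$ in the cycle argument, and replace statements that a set contains the option $c(A)$ by inclusions. Lemma~\ref{lem:stage} then concludes that $c(A)=M_K(A)=A$ on $\mathcal B_K$, and the sufficiency proof ends with $c(A)=c(M_K(A))=M_K(A)$. This proves the extensions stated in Section~\ref{sec:discussion}.

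\subsection{Proof of Theorem \ref{thm:id}}

\begin{proof}
(i) Combine Lemmas~\ref{lem:sound} and~\ref{lem:find}.

(ii) Let $s,s'$ represent $c$ and put $t=\min(s,s')$. By Lemma~\ref{lem:sound}, an objection to $e$ under $t$ would give both $t(e)<s(e)$ and $t(e)<s'(e)$, which is impossible. So $t$ represents $c$ by (i). The schedule $t^c$ represents $c$ by Theorem~\ref{thm:main}. If $s(x,y)=k$, then $\{x,y\}\notin\mathcal B_k$ for the list of $s$. By \eqref{eq:inclusion}, $\{x,y\}\notin\mathcal A_k$, so $t^c(x,y)\leq k$.

(iii) Let $s$ be a representing $K$-stage schedule and let $0\leq j\leq s(e)-t^c(e)$. The schedule $t^c+j$ represents $c$, since it only adds $j$ empty stages. By (ii), $\min(s,t^c+j)$ is a representing $K$-stage schedule. Its value at $e$ is $t^c(e)+j$.

(iv) The process ends, because every step increases a bounded sum. If it does not fail, its final schedule represents $c$ by (i), is at least $\ell$, and has at most $K$ stages. Now let $s\geq\ell$ be any representing $K$-stage schedule. By Lemma~\ref{lem:sound}, every step preserves $t\leq s$. So the process does not fail, and it ends at a schedule no larger than $s$.
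\end{proof}

\section{Proof of Theorem \ref{thm:refute}}

\begin{proof}[Part (i)]
We build $n-6$ three-stage choices such that, on each menu, all but at most one of them agree. The function $c$ follows the majority.

\emph{Step 1: the three-stage choices.} Let $X=\{1,\dots,n\}$. Put $w_0=1$, $w_1=n-1$, and $w_i=i$ for $2\leq i\leq n$. The \emph{links} are the pairs $e_i=(w_i,w_{i-1})$ for $1\leq i\leq n$. The \emph{chords} are the pairs $(w_{i-1},w_{i+1})$ for $1\leq i\leq n-1$, together with $(1,n)$. No two of these pairs involve the same two options. Each joins options that differ by at most two, except those on
\begin{equation}\label{eq:long}
\{1,n-1\},\quad\{2,n-1\},\quad\{3,n-1\},\quad\{1,n\}.
\end{equation}
Let $G$ be the set of pairs $(a,b)$ with $a>b$ whose options are joined by neither a link nor a chord. For $j\in J=\{4,\dots,n-3\}$, consider the list
\[
P_1=G\cup\{e_i:i>j\},\qquad P_2=\{e_i:i\leq j\},\qquad P_3=\{\text{chords}\}.
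\]
Every pair of $P_1$ goes from a larger option to a smaller one. The rationale $P_2$ is the path $j\to j-1\to\dots\to2\to n-1\to1$. Since $n$ is odd, $P_3$ consists of $(1,n)$ and the path
\[
1\to2\to4\to\dots\to n-1\to3\to5\to\dots\to n.
\]
All three are acyclic, so no stage empties a menu. Any two options are related at some stage, so exactly one option survives. The list thus defines a choice function $c_j$. Its binary choices do not depend on $j$.

\emph{Step 2: near agreement.} Let $\mathcal C_j$ be the collection of menus whose three largest options are $j+1$, $j$ and $j-1$. These collections are disjoint. We claim that $c_j(A)$ is the same for all $j\in J$ with $A\notin\mathcal C_j$.

The only pairs whose stage depends on $j$ are $e_5,\dots,e_{n-3}$, and the options they eliminate are $4,\dots,n-4$. Let $h$ be the largest option of $A$. If $h\geq n-1$, then by \eqref{eq:long} we have $(h,v)\in G$ for $4\leq v\leq n-4$. These options disappear at the first stage for every $j$, so $c_j(A)$ does not depend on $j$.

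Suppose that $h\leq n-2$. At the first stage, $h$ eliminates all options below $h-2$, and these eliminate nothing above themselves. Hence $c_j(A)=c_j(A')$, where $A'=A\cap\{h-2,h-1,h\}$. If $|A'|\leq2$ or $h\leq3$, this does not depend on $j$. Otherwise the pairs in $A'$ are $e_h$, $e_{h-1}$ and a chord. When $j\neq h-1$, the two links act at the same stage and $h$ is chosen. When $j=h-1$, we have $A\in\mathcal C_j$. This proves the claim.

Define $c(A)$ as this common value, which is possible because $|J|=n-6\geq3$. Any collection of $n-7$ menus is disjoint from some $\mathcal C_j$, and $c$ agrees with $c_j$ on it.

\emph{Step 3: $c$ has no representation.} Suppose that a schedule $s$ represents $c$. For $1\leq i\leq n-1$, let $T_i=\{w_{i-1},w_i,w_{i+1}\}$ and pick $j\in J\setminus\{i\}$. Then $T_i\notin\mathcal C_j$, and $e_i$ and $e_{i+1}$ act at the same stage of the list for $c_j$. So $c(T_i)=w_{i+1}$, while the chord gives $c\{w_{i-1},w_{i+1}\}=w_{i-1}$. Proposition~\ref{prop:reaction}, with $(x,y,z)=(w_{i-1},w_i,w_{i+1})$, yields $s(e_i)\leq s(e_{i+1})$.

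On $\{1,n-1,n\}$, each of our lists first eliminates $n-1$ by $e_n$, and later eliminates $n$ by the chord $(1,n)$. So $c\{1,n-1,n\}=1$, while $c\{1,n-1\}=n-1$. Proposition~\ref{prop:reaction}, with $(x,y,z)=(n-1,n,1)$, yields $s(e_n)<s(e_1)$. Altogether,
\[
s(e_1)\leq s(e_2)\leq\dots\leq s(e_n)<s(e_1),
\]
a contradiction.
\end{proof}

\begin{proof}[Part (ii)]
Run the correction process from the constant schedule $1$. By Theorem~\ref{thm:id}(iv) it fails, at a schedule $t$ that takes the value $K+1$. For each comparison $e=(x,y)$ with $t(e)>1$, let $A_e$ be the objection used the last time $e$ was raised. Retain the menus $A_e$ and $A_e-y$, together with all two-option menus. These are at most $3\binom n2$ menus.

Suppose that a $K$-stage choice $c'$ agrees with $c$ on them. It has the same comparisons as $c$. Let $s$ be a $K$-stage schedule representing $c'$. Call $e$ \emph{low} if $s(e)<t(e)$. Some comparison is low, and every low comparison has been raised. Choose a low $e=(x,y)$ with $k=s(e)$ as small as possible. Break ties in favor of the largest $t(e)$, and then in favor of the earliest last raise.

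Let $t'$ be the schedule just before the last raise of $e$. Every comparison $f$ in $A_e$ satisfies
\[
t(f)\geq t'(f)\geq t'(e)=t(e)-1\geq k.
\]
If $s(f)<k$, then $f$ is low, contrary to the choice of $k$. So $e$ is first in $A_e$ under $s$. Since $c'$ has no objection under $s$, we get $y\neq c'(A_e)=c(A_e)$. The objection under $t'$ was therefore of kind (b), and $y$ is pivotal in $A_e$ for both $c$ and $c'$. Again because there is no objection under $s$, some comparison $f=(y,z)$ in $A_e$ has $s(f)=k$.

This $f$ was not first in $A_e$ under $t'$, so $t(f)\geq t'(f)\geq t(e)>k$. Hence $f$ is low, and the first tie-breaking rule forces $t(f)=t'(f)=t(e)$. But then the last raise of $f$ came before that of $e$, contradicting the second tie-breaking rule.
\end{proof}

\section{Proofs of Section \ref{sec:normative}}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:welfare}}]
Suppose that $(P_1,\dots,P_{K-1},\succ)$ represents $c$ and that $xP^c_Ky$. Then $\{x,y\}\in\mathcal A_{K-1}$, and $c\{x,y\}=x$ by (R1). By \eqref{eq:inclusion}, the menu $\{x,y\}$ reaches the last stage intact. Hence $x\succ y$.

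Conversely, let $\succ$ contain $P^c_K$. By $K$-SR, any two options of a menu of $\mathcal A_{K-1}$ are related by $P^c_K$, so $\succ$ and $P^c_K$ coincide on that menu. The first $K-1$ canonical rationales map every menu into $\mathcal A_{K-1}$. Hence $(P^c_1,\dots,P^c_{K-1},\succ)$ represents $c$.

The remaining claims hold because a relation extends to a strict linear order exactly when it is acyclic, and the intersection of its extensions is then its transitive closure.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:depth}}]
\emph{Upper bound.} Let $c$ have depth $K$, and let $H_k$ be the graph on $X$ whose edges are the two-option menus of $\mathcal A_k$. Thus $H_k$ is obtained from $H_{k-1}$ by deleting the pairs related by $P^c_k$. Fix $1\leq k<K$. The rationale $P^c_{k+1}$ is non-empty, since otherwise \eqref{eq:recursion} would be constant from $\mathcal A_k$ on and $k$-SR would hold.

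We claim that some pair of $P^c_k$ lies in a three-option menu of $\mathcal A_{k-1}$. If not, every menu of $\mathcal A_{k-1}$ either belongs to $\mathcal A_k$ or consists of two options related by $P^c_k$. The rationale $P^c_k\cup P^c_{k+1}$ acts as $P^c_{k+1}$ on menus of the first kind and as $P^c_k$ on those of the second. So it is harmless on $\mathcal A_{k-1}$, and Proposition~\ref{prop:harmless} gives $P^c_{k+1}\subseteq P^c_k$. This is impossible, because the two rationales relate disjoint sets of pairs.

Hence step $k$ deletes an edge that lies on a cycle of $H_{k-1}$. Consider the number of edges, minus $n$, plus the number of connected components. This quantity is non-negative, never increases when an edge is deleted, and falls by one when the deleted edge lies on a cycle. It equals $\binom{n-1}2$ for the complete graph $H_0$. Therefore $K-1\leq\binom{n-1}2$.

\emph{Lower bound.} The bound is trivial for $n\leq10$. Let $n\geq11$, let $X$ be the integers modulo $n$, and put $r=\lfloor(n-7)/4\rfloor$. Define a walk $u_0,u_1,\dots,u_m$ from $u_0=0$ as follows. For $d=5,7,\dots,2r+3$ in turn, repeat $n$ times the two steps $+d$ and $-(d-1)$. Then $m=2nr\geq n(n-10)/2$.

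The block for $d$ consists of the moves $a\to a+d\to a+1$ for $a=0,\dots,n-1$. Since $2r+3<n/2$, it uses each pair at circular distance $d-1$ or $d$ exactly once. So the pairs $e_i=(u_{i-1},u_i)$ are distinct even as unordered pairs, and all have distance at least four. Two consecutive steps sum to $1$ within a block and to $3$ across blocks. Hence $u_{i+1}-u_{i-1}\in\{1,3\}$ for $1\leq i<m$.

Give each pair its own stage. Put $e_1,\dots,e_m$ first, in this order. Then put all remaining pairs, in any order and orientation such that $a+1$ and $a+3$ eliminate $a$ for every $a$. No stage empties a menu and every pair is related, so this list defines a choice function $c$.

For $1\leq i<m$, our schedule satisfies the conditions of Proposition~\ref{prop:reaction} with $(x,y,z)=(u_i,u_{i-1},u_{i+1})$. So $c$ displays the corresponding reversal. By the other direction of that proposition, \emph{every} schedule $s$ representing $c$ satisfies $s(e_i)<s(e_{i+1})$. The depth of $c$ is thus at least $m$.
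\end{proof}

\section{Proof of Theorem \ref{thm:experiment}}

\begin{proof}
(i) The $\binom n2$ values of $t$ start at $1$, and each error raises one of them by one. At most $(K-1)\binom n2$ raises can occur before the one that causes rejection. Lemma~\ref{lem:find} bounds the number of questions. Running a schedule, and finding the cycles and sinks used in that lemma, take polynomial time.

(ii) Let $c'$ be a $K$-stage choice that agrees with the observations, and let $s$ be a $K$-stage schedule representing it. It has the same comparisons as $c$. Each objection used by the analyst rests on observed choices, so it is also an objection for $c'$. By Lemma~\ref{lem:sound}, the inequality $t\leq s$, which holds at the start, is preserved by every raise. So no value reaches $K+1$.

(iii) Apply the same argument with $c'=c$ and a representing $d$-stage schedule. No value ever exceeds $d$, so there are at most $(d-1)\binom n2$ raises.
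\end{proof}

\end{document}
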